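\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\conn}{\text{\rm conn}\,}
\newcommand{\sm}{\setminus}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nin}{\noindent}

\title{Connectivity of graph coloring complexes beyond the valency bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{C}uki\'c and Kozlov proved that $\thom(G,K_n)$ is $(n-d-2)$-connected when $G$ has maximal valency $d$, and Malen replaced $d$ by the degeneracy $D$. We show that, once there are a few spare colors, neither quantity has to be subtracted.

\begin{quote}
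{\bf Theorem.} {\em Suppose that two adjacent vertices of $G$ have at most $\lambda$ common neighbors, and two nonadjacent ones at most $\mu$, where $\mu\geq1$. If $n\geq d+1+12\mu$, or if $n\geq D+1+5\sqrt{n\max\{\lambda,\mu\}}$, then $\thom(G,K_n)$ is $(n-3\lambda-\mu-3)$-connected.}
\end{quote}

\nin The conclusion is sharp for triangle-free graphs. For graphs of finite girth at least $7$ we prove that the connectivity equals $n-4$ for all $n\geq d+2$. We also find all graphs attaining the \v{C}uki\'c--Kozlov bound, for $d\geq 3$ and $n\geq d+2$.
\end{abstract}

\maketitle

\section{Introduction.}

The proper $n$-colorings of a graph $G$ are the vertices of a polyhedral complex $\thom(G,K_n)$. Its edges change the color of one vertex, and its higher cells record changes which can be made independently of each other; see subsection~\ref{ss:hom}. The construction is due to Lov\'asz and grew out of his proof of the Kneser Conjecture, \cite{Lo}. Its theory was developed by Babson and Kozlov, \cite{BK}.

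Confirming a conjecture from \cite{BK}, \v{C}uki\'c and Kozlov, \cite{CK}, proved that
\begin{equation}\label{eq:CK}
\conn\thom(G,K_n)\geq n-d-2
\end{equation}
for every graph $G$ of maximal valency at most $d$. Engstr\"om, \cite{En}, showed that $d+1$ can be replaced here by the largest number of colors which the greedy algorithm may use on $G$. Malen, \cite[Theorem 2.8]{Ma}, showed that
\begin{equation}\label{eq:Ma}
\conn\thom(G,K_n)\geq n-D-2
\end{equation}
for every $D$-degenerate graph. These are the best general bounds known to us. The homological Hall theorem of Wdowinski, \cite{Wd}, also applies to these complexes, but its hypothesis on the closed neighborhood of a vertex of valency $d$ limits it to the range \eqref{eq:CK}.

Equality holds in \eqref{eq:CK}, for all $n\geq d+1$, when $G$ is $K_{d+1}$, see \cite{BK}, and when $G$ is $K_2\times K_{d+1}$, by a theorem of Nilakantan and Shukla, \cite[Theorem 1.1]{NS}. The latter authors ask for a classification of the graphs attaining \eqref{eq:Ma}.

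For a $d$-regular graph of large girth, the bounds of \cite{CK,En,Ma} all equal $n-d-2$. In the two extremal examples, however, there are pairs of vertices with $d-1$ common neighbors. Our main theorem says that the number of common neighbors is what governs the connectivity. For integers $\lambda\geq0$ and $\mu\geq1$, call a graph {\em $(\lambda,\mu)$-sparse} if any two adjacent vertices have at most $\lambda$ common neighbors, and any two distinct nonadjacent vertices have at most $\mu$.

\begin{thm}\label{thm:main}
Let $G$ be a $(\lambda,\mu)$-sparse graph.

\nin{\rm (i)} If $G$ has maximal valency at most $d$, and $n\geq d+2$, then
\begin{equation}\label{eq:main}
\conn\thom(G,K_n)\geq n-d-2+\left\lfloor\min\Big\{1,\frac{n-d-1}{12\mu}\Big\}\,(d-1-3\lambda-\mu)\right\rfloor.
\end{equation}
In particular, $\conn\thom(G,K_n)\geq n-3\lambda-\mu-3$ for $n\geq d+1+12\mu$.

\nin{\rm (ii)} If $G$ is $D$-degenerate, and $n\geq D+1+5\sqrt{n\max\{\lambda,\mu\}}$, then again
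\[\conn\thom(G,K_n)\geq n-3\lambda-\mu-3.\]
\end{thm}

Thus, for bounded $\lambda$ and $\mu$, the terms $d$ in \eqref{eq:CK} and $D$ in \eqref{eq:Ma} are replaced by a constant. The bound $n-3\lambda-\mu-3$ is sharp for $\lambda=0$, and the number $12\mu$ of spare colors is optimal up to a constant factor; see Remarks \ref{rem:sharp} and \ref{rem:range}. In the absence of short cycles we find the exact connectivity, in the best possible range of~$n$.

\begin{thm}\label{thm:girth}
Let $G$ have maximal valency at most $d$ and no cycles of length less than $7$, and let $n\geq d+2$. Then $\conn\thom(G,K_n)\geq n-4$, with equality if $G$ contains a cycle.
\end{thm}

The third result assumes nothing about common neighbors. It is an analog of Brooks' theorem, and it answers the question of Nilakantan and Shukla for $d$-regular graphs, when $d\geq3$ and $n\geq d+2$.

\begin{thm}\label{thm:brooks}
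Let $d\geq3$ and $n\geq d+2$, and let $G$ have maximal valency at most $d$. Then $\thom(G,K_n)$ is $(n-d-1)$-connected if and only if no component of $G$ is isomorphic to $K_{d+1}$ or to $K_2\times K_{d+1}$.
\end{thm}

Its closest predecessor concerns $n=d+1$: Feghali, Johnson and Paulusma, \cite{FJP}, showed that for connected $G$ of maximal valency $d\geq 3$ the complex then consists of isolated points and at most one further component.

We prove Theorem~\ref{thm:brooks} first, since it supplies the simple connectivity needed for the Hurewicz theorem. The other two theorems are then proved in homology. Like Malen, we remove the vertices of $G$ one at a time, using a lemma of Csorba. The obstruction to putting a vertex back is a relative complex, and we cut it up by asking whether a given vertex carries a given color. Such decision trees are a standard tool, see \cite{Fo,Me,BLN}. The new ingredient is the order of the questions: they follow an induced path in $G$, along which the cells that do not cancel are forced to gain dimension.

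\section{Notation and basic facts.}

\subsection{Graphs.}
We write $[n]=\{1,\dots,n\}$. Graphs are finite and simple. The set of neighbors of $x$ in $G$ is $N(x)$, and $N[x]=N(x)\cup\{x\}$. The valency of $x$ in an induced subgraph $H$ is $d_H(x)=|N(x)\cap V(H)|$; we use this notation even if $x\notin V(H)$. A graph is {\em $D$-degenerate} if each of its nonempty subgraphs has a vertex of valency at most $D$. The graph $K_2\times K_{d+1}$ is $K_{d+1,d+1}$ with a perfect matching removed. For a space $X$, $\conn X$ is the supremum of all $j$ such that $X$ is $j$-connected. Homology has integer coefficients unless others are indicated.

\subsection{\texttt{Hom} complexes and the removal of a vertex.}\label{ss:hom}

\begin{DEF}
A cell $\sigma$ of $\thom(G,K_n)$ assigns to each vertex $x$ a nonempty list $\sigma(x)\subseteq[n]$, so that adjacent vertices have disjoint lists. It is a product of simplices, of dimension $\sum_x(|\sigma(x)|-1)$, and its faces are obtained by shrinking the lists.
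\end{DEF}

We say that $x$ {\em carries} the colors in $\sigma(x)$, and put $\sigma(S)=\bigcup_{x\in S}\sigma(x)$. Since $n$ will be fixed, we abbreviate $X(G)=\thom(G,K_n)$. The complex of a disjoint union is the product of the complexes, and the complex of the graph without vertices is a point.

A cell $\sigma$ of $X(G-v)$ {\em blocks} $v$ if $\sigma(N(v))=[n]$. The cells which do not block $v$ form a subcomplex $Y(G,v)$. The next lemma is a special case of a result of Csorba, \cite[Theorem 2.36]{Cs}; see also \cite[Section 3]{Ma}.

\begin{lem}\label{lem:csorba}
The restriction map $X(G)\to Y(G,v)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Write cells of $X(G)$ as $(\tau,A)$, where $A$ is the list of $v$. Let $\sigma\in Y(G,v)$ and $M=[n]\sm\sigma(N(v))$. The poset of all cells $(\tau,A)$ with $\tau\leq\sigma$ is contracted by $(\tau,A)\leq(\tau,A\cup M)\geq(\tau,M)\leq(\sigma,M)$. Now apply Quillen's fiber lemma.
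\end{proof}

\section{The $(n-d-1)$-st homotopy group of $\thom(G,K_n)$.}

In the two lemmas of this section $G$ is connected and $d$-regular, and $k=n-d-1\geq1$. Fix a vertex $v$, and put $U=N(v)$ and $O=V(G)\sm N[v]$.

A cell which blocks $v$ has dimension at least $n-d=k+1$. Call it {\em tight} if its dimension is $k+1$. This means that the lists on $U$ partition $[n]$, and the lists on $O$ are singletons. We consider two {\em moves} on tight cells.
\begin{itemize}
\item A {\em recoloring} replaces the color of a vertex of $O$ by another color which none of its neighbors carries.
\item Suppose that $u,x\in U$ are distinct, $c\in\sigma(u)$, and no neighbor of $x$ carries $c$. If $|\sigma(u)|\geq2$, a {\em transfer} moves $c$ from $u$ to $x$. If this situation occurs with $|\sigma(u)|=1$, we call $\sigma$ {\em terminal}.
\end{itemize}
Call $v$ {\em good} if every tight cell can be turned into a terminal one by moves.

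\begin{lem}\label{lem:good}
If $G$ has a good vertex, then $X(G)$ is $k$-connected.
\end{lem}

\begin{proof}
Let $v$ be good. To each tight cell $\sigma$ we assign a $(k+2)$-cell $\sigma^+$ of $X(G-v)$. If $\sigma$ is terminal, with $u,x,c$ as above, add $c$ to the list of $x$. Then $\sigma$ is the only facet of $\sigma^+$ which blocks $v$. Otherwise let $\sigma'$ be the next cell on a shortest sequence of moves from $\sigma$ to a terminal cell, and let $\sigma^+$ be the vertexwise union of $\sigma$ and $\sigma'$. Then $\sigma$ and $\sigma'$ are the only facets of $\sigma^+$ which block $v$.

Add the pairs $(\sigma,\sigma^+)$ to $Y(G,v)$ in the order of increasing number of moves needed to reach a terminal cell. Each addition is an elementary expansion, and the resulting subcomplex contains the $(k+1)$-skeleton of $X(G-v)$. Since $G$ is connected, $G-v$ is $(d-1)$-degenerate, so $X(G-v)$ is $k$-connected by \eqref{eq:Ma}. Hence so is $Y(G,v)$, and Lemma~\ref{lem:csorba} applies.
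\end{proof}

By the {\em parts} of $U$ we mean the vertex sets of the components of the complement of the graph induced on $U$. Vertices in different parts are adjacent in $G$.

\begin{lem}\label{lem:bad}
Suppose that $v$ is not good. Then:
\begin{enumerate}
\item no vertex of $O$ has neighbors in two different parts of $U$;
\item every part of $U$ is an independent set;
\item if $P$ is a part, $|P|\geq2$, and $b\in P$, then some vertex of $O$ is adjacent to all of $P\sm\{b\}$, but not to $b$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a nonempty set $\cT$ of tight cells which is closed under moves and contains no terminal cell. We begin with two observations about $\sigma\in\cT$.

For $S\subseteq U$ put $\varepsilon(S)=\sum_{u\in S}(|\sigma(u)|-1)$, so that $\varepsilon(U)=k+1\geq2$. Call $w\in O$ {\em loose} if $\varepsilon(U\sm N(w))\geq2$. The neighbors of a loose vertex carry at most $d+k-1=n-2$ colors, so it can be recolored. Recolorings do not affect looseness. Hence we can remove a given color from any set of loose vertices, one vertex at a time.

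For $x\in U$ put $A(x)=U\sm N[x]$ and $O(x)=O\cap N(x)$. By regularity, $|A(x)|=|O(x)|$. Suppose that no transfer to $x$ is possible. As $\sigma$ is not terminal, every color of $\sigma(A(x))$ is carried by a neighbor of $x$. This neighbor lies in $O$, since the lists on $U$ are disjoint. Counting colors, we find that
\begin{equation}\label{eq:sat}
\begin{gathered}
\text{the lists on $A(x)$ are singletons, and}\\
\text{$O(x)$ carries exactly the colors of $\sigma(A(x))$, each once.}
\end{gathered}
\end{equation}

\nin{\bf Step 1.} Let $x,y$ lie in different parts, and choose $\sigma\in\cT$ maximizing $|\sigma(x)|+|\sigma(y)|$. Since $x$ and $y$ are adjacent, there are no transfers between them. Hence there are no transfers to either of them, and \eqref{eq:sat} holds for both. The sets $A(x)$ and $A(y)$ are disjoint, so $O(x)$ and $O(y)$ carry disjoint sets of colors. This proves~(1).

\smallskip
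\nin{\bf Step 2.} Let $P$ be a part with $|P|\geq2$, let $x\in P$, and let $\cT_x$ consist of the cells of $\cT$ maximizing $|\sigma(x)|$. All of them satisfy \eqref{eq:sat}. We claim that, in each of them, $|\sigma(x)|\geq2$ and the other lists on $P$ are singletons.

Suppose that the list of $x$ is a singleton throughout $\cT$. Then $\cT_x=\cT$, so by \eqref{eq:sat} the lists on $A(x)$ are singletons throughout $\cT$. Repeating this argument, we get the same for all of $P$. By (1), the vertices of the nonempty set $O(x)$ are then loose, and recoloring one of them violates \eqref{eq:sat}. Thus $|\sigma(x)|\geq2$ for $\sigma\in\cT_x$.

Suppose next that $|\sigma(y)|\geq2$ for some $\sigma\in\cT_x$ and $y\in P\sm\{x\}$. Choose $\sigma$ and $y$ so that the distance from $y$ to $x$, in the complement of the graph induced on $P$, is minimal. Let $y'$ follow $y$ on a shortest path to $x$. By \eqref{eq:sat}, $y\notin A(x)$, so $y'\neq x$. Take $c\in\sigma(y)$. A neighbor of $y'$ which carries $c$ lies in $O$. It is not adjacent to $y$, and by \eqref{eq:sat} it is not adjacent to $x$, so it is loose. We remove $c$ from all such neighbors and transfer $c$ from $y$ to $y'$. The new cell lies in $\cT_x$, contradicting the choice of $y$.

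\smallskip
\nin{\bf Step 3.} Keep $P$ and $x$, and fix $\sigma\in\cT_x$. For $b\in A(x)$, let $w_b$ be the unique vertex of $O(x)$ with the color of $b$. It is not adjacent to $b$.

Let $a,b\in P\sm\{x\}$ be distinct and nonadjacent, and let $\sigma(b)=\{c\}$. The neighbors of $a$ which carry $c$ lie in $O$. They are not all loose, since otherwise we could reach a terminal cell. By (1) and Step 2, a vertex of $O(a)$ which is not loose is adjacent to $x$. Now \eqref{eq:sat} shows that $b\in A(x)$, and that $w_b$ is adjacent to $a$.

Since $x\in P$ was arbitrary, the complement of the graph induced on $P$ has no induced path on three vertices. It is connected, hence complete, which is (2). For (3), take any $x\in P\sm\{b\}$ and the corresponding vertex $w_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brooks}]
By the product formula we may assume that $G$ is connected. The complexes of $K_{d+1}$ and $K_2\times K_{d+1}$ have connectivity exactly $n-d-2$, by \cite{BK} and \cite{NS}. If $G$ is not $d$-regular, then it is $(d-1)$-degenerate, and \eqref{eq:Ma} applies. By Lemma~\ref{lem:good}, it remains to show that a connected $d$-regular graph $G\neq K_{d+1}$ without good vertices is $K_2\times K_{d+1}$.

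Let $v$ be any vertex. As $G\neq K_{d+1}$, the set $U=N(v)$ is not a clique, so it has a part $P$ with $|P|\geq2$. Suppose that $P\neq U$, and take $x\in P$. Then $N(x)$ is the disjoint union of the nonempty sets $\{v\}\cup(U\sm P)$ and $O(x)$, with no edges between them, by Lemma~\ref{lem:bad}(1),(2). So $N(x)$ consists of a single part. This part contains an edge from $v$ to $U\sm P$, contradicting Lemma~\ref{lem:bad}(2) at $x$. Hence $P=U$. It follows that $G$ is triangle-free, and that
\begin{itemize}
\item[$(*)$] for every vertex $v$ and every $b\in N(v)$, some vertex outside $N[v]$ is adjacent to all of $N(v)\sm\{b\}$, but not to $b$.
\end{itemize}

Fix $v$, and let $N(v)=\{u_1,\dots,u_d\}$. By $(*)$ there are distinct $w_1,\dots,w_d\notin N[v]$ such that $w_j$ is adjacent to $u_i$ exactly when $i\neq j$. Thus $N(u_i)=\{v\}\cup\{w_j\mid j\neq i\}$, and each $w_j$ has exactly one neighbor outside $N(v)$. Applying $(*)$ to $u_i$ and its neighbor $v$, we get $z_i\notin N(v)$ adjacent to all $w_j$ with $j\neq i$. Since $d\geq3$, any two of the $z_i$ are adjacent to a common $w_j$, so they all equal one vertex $z$. The sets $\{v,w_1,\dots,w_d\}$ and $\{z,u_1,\dots,u_d\}$ span a copy of $K_2\times K_{d+1}$. It is $d$-regular, so it is all of $G$.
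\end{proof}

\section{Homology of $\thom(G,K_n)$ and the proof of the main theorem.}

Fix $n$ and a graph $G$ with vertex set $V$. Neighborhoods are always taken in $G$.

A {\em position} $\pi$ consists of an induced subgraph $H$ and a {\em record}. The record is a noncontradictory set of {\em positive answers} ``$c\in\sigma(x)$'' and {\em negative answers} ``$c\notin\sigma(x)$'', where $x\in V(H)$ and $c\in[n]$. The cells of $X(H)$ which satisfy all negative answers form a subcomplex, and those among them which violate a positive answer form a smaller one. Let $C(\pi)$ be the cellular chain complex of this pair. Its basis consists of the cells which agree with the record. Let $h(\pi)$ be the least $j$ with $H_j(C(\pi))\neq0$, or $\infty$ if there is none.

A vertex is {\em marked} if it occurs in a positive answer. The {\em excess} $e(x)$ of a marked vertex is the number of positive answers about it, minus one. All other vertices of $G$ have excess $0$. We put $e(S)=\sum_{x\in S}e(x)$. Cells which agree with the record have dimension at least $e(V)$, so
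\begin{equation}\label{eq:dim}
h(\pi)\geq e(V).
\end{equation}

A {\em round} with {\em center} $p\in V$ extends the record as follows. Fix a linear order on $N(p)\cap V(H)$, and treat the colors one after another. If $c$ is already recorded positively at a vertex of $N[p]$, skip it. Otherwise ask the vertices $x\in N(p)\cap V(H)$, in order, whether $c\in\sigma(x)$, until the first positive answer. Questions which were answered earlier are not repeated. If all answers for some color are negative, the round {\em fails}. The positions which can result from a round that does not fail are its {\em outcomes}. In an outcome, every color is recorded positively somewhere in $N[p]$.

\begin{lem}\label{lem:round}
Let $\pi$ be a position with graph $H$, and let $m$ be an integer.

\nin{\rm (a)} Let $p$ be a marked vertex which occurs in no negative answer. If all outcomes of a round with center $p$ have $h\geq m$, then $h(\pi)\geq m$.

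\nin{\rm (b)} Let $z\in V(H)$ occur in no answer, and let $\pi-z$ be the position with graph $H-z$ and the same record. Suppose that all outcomes of a round with center $z$, starting from $\pi-z$, have $h\geq m$. Then the restriction map $H_j(C(\pi))\to H_j(C(\pi-z))$ is bijective for $j\leq m-2$, and surjective for $j=m-1$. In particular,
\[h(\pi)\geq\min\{h(\pi-z),\,m-1\}.\]
\end{lem}

\begin{proof}
A question splits the chain complex into a subcomplex (negative answer) and a quotient (positive answer). If both have no homology below degree $m$, then neither has the whole complex.

(a) It suffices to show that the complex is acyclic when the round fails, say at the color $c$. In that case $c$ is excluded from all neighbors of $p$, nothing is recorded about $c$ at $p$, and some other color is recorded positively at $p$. Adding $c$ to the list of $p$ is therefore a bijection from the basis cells with $c\notin\sigma(p)$ to those with $c\in\sigma(p)$. This exhibits the complex as the mapping cone of an isomorphism.

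(b) Let $C'\subseteq C(\pi-z)$ be spanned by the cells which do not block $z$. The restriction chain map sends $\sigma$ to $\sigma|_{H-z}$ if $|\sigma(z)|=1$, and to $0$ otherwise, so it takes values in $C'$. Filter $C(\pi)$ and $C'$ by the dimension of the restriction to $H-z$. On the associated graded complexes we obtain a direct sum, over the basis cells $\tau$ of $C'$, of shifted augmentation maps of the nonempty simplices on $[n]\sm\tau(N(z)\cap V(H))$. Hence $C(\pi)\to C'$ is an isomorphism in homology.

The quotient $C(\pi-z)/C'$ is spanned by the cells which block $z$. Split it along the questions of the round. No such cell agrees with a failed round, and every cell which agrees with an outcome blocks $z$. So the quotient has no homology below degree $m$, and the long exact sequence gives the claim.
\end{proof}

All our records will arise from the empty one by rounds. Call a vertex of $H$ {\em fresh} if it is neither equal nor adjacent to the center of any round played so far. A fresh vertex occurs in no answer.

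A {\em walk} is the following sequence of rounds. We delete a fresh vertex $p_1$ from $H$, and make it the first center. Before round $i$, with center $p_i$, we choose a set $B_i\subseteq N(p_i)\cap V(H)$ of {\em barred} vertices, which includes all vertices of $N(p_i)\cap V(H)$ that are not fresh. We put $B_i$ first in the linear order, and pass to an outcome of the round. If no vertex outside $B_i$ has given a positive answer in this round, the walk {\em stops}, and we put $s=i$. Otherwise $p_{i+1}$ is the last vertex in the order which has given a positive answer in this round.

The vertex $p_{i+1}$ occurs in no negative answer. Indeed, it was fresh before round $i$, and a negative answer from it during the round would have been followed by a positive answer from a later vertex. So Lemma~\ref{lem:round}(a) applies to every round after the first. Moreover, $p_{i+1}$ is adjacent to $p_i$, and is neither equal nor adjacent to any earlier center. In particular, every walk stops. We conclude that
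\begin{equation}\label{eq:principle}
\begin{gathered}
\text{if $h\geq m$ wherever the walk can stop,}\\
\text{then $h\geq m$ for all outcomes of its first round.}
\end{gathered}
\end{equation}

Let $e_i$ be the excess function before round $i$, and $e_{s+1}$ the final one. These functions are nondecreasing in $i$. Put
\[E_i=e_i(V),\qquad F_i=e_i(V\sm N[p_i]).\]
After round $i$, the excess of $N[p_i]$ is at least $n$ minus the number of marked vertices in $N[p_i]$. When the walk stops, these marked vertices lie in $B_s\cup\{p_s\}$. Therefore
\begin{align}
E_{i+1}&\geq F_i+n-1-d_H(p_i)\qquad(1\leq i\leq s),\label{eq:gain}\\
E_{s+1}&\geq F_s+n-1-|B_s|.\label{eq:stop}
\end{align}
Our task is to choose the barred sets so that the excess $F_s$, which the walk has left behind, compensates for almost all of $B_s$. This is easiest for large girth.

\begin{lem}\label{lem:girth}
Let $G$ and $n$ be as in Theorem~\ref{thm:girth}. Start a walk from the empty record, and bar $x\in N(p_i)\cap V(H)$ if $x$ is not fresh or $e_i(N(x)\sm\{p_i\})>0$. Then $|B_s|\leq F_s+1$.
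\end{lem}

\begin{proof}
Since $B_1$ is empty, assume that $s\geq2$. Let $x\in B_s\sm\{p_{s-1}\}$. We find a path of length $2$ or $3$ which starts with $p_s,x$ and ends at a vertex $y$ with $e_s(y)>0$.

If $e_s(N(x)\sm\{p_s\})>0$, this is immediate. Otherwise $x\in N[p_j]$ for some $j<s$. The only earlier center adjacent to $p_s$ is $p_{s-1}$, so $x\neq p_j$. There are no triangles, so $j\leq s-2$. Since $n\geq d+2$, some $y\in N[p_j]$ has $e_{j+1}(y)>0$, and thus $e_{s-1}(y)>0$. We have $y\neq p_s$ because $p_s\notin N[p_j]$, and $y\neq x$ because $p_s\notin B_{s-1}$. The required path is $p_s,x,p_j$, followed by $y$ if $y\neq p_j$.

There are no cycles of length less than $7$, so different paths of length at most $3$ from $p_s$ have different ends. Hence the vertices $y$ which we found are distinct, and lie outside $N[p_s]$.
\end{proof}

In the general case we also have to steer the walk away from the excess next to its current center.

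\begin{lem}\label{lem:walk}
Let $G$ be $(\lambda,\mu)$-sparse, and let $\kappa>0$ be real. Start a walk after $r\geq0$ earlier rounds, and bar $x\in N(p_i)\cap V(H)$ if at least one of the following holds:
\begin{enumerate}
\item[(B1)] $x$ is not fresh;
\item[(B2)] $e_i(N(x)\sm N[p_i])>\kappa/4$;
\item[(B3)] $e_i(N(x)\cap N(p_i))>e_i(N(p_i))/2$.
\end{enumerate}
Fresh vertices may be deleted from $H$ between the rounds. Assume that $d_H(p_i)\leq n-1-\kappa$ in each round $i\neq2$, and that $r=0$ or $F_1\geq(r+2)\kappa/4$. Then
\[r+|B_s|\leq3\lambda+\mu+\frac{12\mu}{\kappa}F_s.\]
\end{lem}

\begin{proof}
\nin{\bf Step 1.} We show that
\begin{equation}\label{eq:growth}
F_i\geq L_i:=(2r+i-3)\kappa/8,\qquad 1\leq i\leq s.
\end{equation}
Put $b_i=e_i(N(p_i))$, and let $i<s$. Since $p_{i+1}$ is not barred, $e_i(p_{i+1})=0$. For the same reason, the neighbors of $p_{i+1}$ account for at most $\kappa/4$ of $F_i$, and for at most half of $b_i$. Hence
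\begin{equation}\label{eq:step}
F_{i+1}\geq e_i(V\sm N[p_{i+1}])\geq F_i-\kappa/4+b_i/2.
\end{equation}
It follows that $F_i\geq r\kappa/4\geq L_i$ for $i\leq\min\{3,s\}$; for $r=0$ this is trivial.

Now let $3\leq i<s$, and assume \eqref{eq:growth} up to $i$. As $e_{i-1}(p_i)=0$, we have $F_i+b_i=e_i(V\sm\{p_i\})\geq E_{i-1}$. Next, $E_{i-1}\geq L_{i-2}+\kappa$. For $i\neq4$ this follows from \eqref{eq:gain} for round $i-2$, and for $i=4$ from $E_3\geq E_2\geq F_1+\kappa\geq r\kappa/4+\kappa$. So \eqref{eq:step} gives
\[F_{i+1}\geq\frac{F_i+E_{i-1}}2-\frac\kappa4\geq\frac{L_i+L_{i-2}}2+\frac\kappa4=L_{i+1}.\]

\nin{\bf Step 2.} Let $\beta$ be the number of vertices barred by (B1) in round $s$. Each earlier center which is not adjacent to $p_s$ is responsible for at most $\mu$ of them. If $s=1$, this gives $r+\beta\leq2\mu r\leq8\mu F_1/\kappa$.

If $s\geq2$, there are $r+s-2$ such centers. In addition, $p_{s-1}$ and $p_s$ have at most $\lambda$ common neighbors. The vertex $p_{s-1}$ itself is not in $H$ if $s=2$, and has been counted as a neighbor of $p_{s-2}$ if $s\geq3$. By \eqref{eq:growth} and $\mu\geq1$,
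\[r+\beta\leq r+\lambda+\mu(r+s-2)\leq\lambda+\mu+\mu(2r+s-3)\leq\lambda+\mu+8\mu F_s/\kappa.\]

A vertex outside $N[p_s]$ has at most $\mu$ neighbors in $N(p_s)$, and a vertex of $N(p_s)$ has at most $\lambda$. Thus
\[\sum_{x\in N(p_s)}e_s(N(x)\sm N[p_s])\leq\mu F_s,\qquad\sum_{x\in N(p_s)}e_s(N(x)\cap N(p_s))\leq\lambda b_s.\]
So (B2) bars at most $4\mu F_s/\kappa$ vertices, and (B3) at most $2\lambda$. Adding the three estimates proves the lemma.
\end{proof}

\begin{thm}\label{thm:hom}
Under the hypotheses of Theorem~\ref{thm:main}(i), let $m-2$ be the right hand side of \eqref{eq:main}. Under those of Theorem~\ref{thm:girth}, let $m=n-2$. In both cases $\widetilde H_j(X(G))=0$ for $j\leq m-2$, and $H_{m-1}(X(G))\to H_{m-1}(X(G'))$ is surjective for every induced subgraph $G'$.
\end{thm}

\begin{proof}
Let $H$ be any induced subgraph, with the empty record, and start a walk at any vertex $p_1$ of $H$. We claim that $h\geq m$ wherever it stops.

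For Theorem~\ref{thm:girth}, use the walk of Lemma~\ref{lem:girth}. Then \eqref{eq:dim} and \eqref{eq:stop} give $h\geq n-2$.

For Theorem~\ref{thm:main}(i), use the walk of Lemma~\ref{lem:walk}, with $r=0$ and $\kappa=n-d-1$. Put $\rho=\min\{1,\kappa/(12\mu)\}$. By \eqref{eq:dim}, \eqref{eq:gain} and \eqref{eq:stop},
\begin{align*}
h&\geq F_s+\kappa+\max\{0,\ d-3\lambda-\mu-12\mu F_s/\kappa\}\\
&\geq F_s+\kappa+\rho\,(d-3\lambda-\mu-12\mu F_s/\kappa)\\
&>\kappa+\rho\,(d-1-3\lambda-\mu).
\end{align*}
Since $h$ is an integer or $\infty$, we get $h\geq\kappa+1+\lfloor\rho(d-1-3\lambda-\mu)\rfloor=m$.

By \eqref{eq:principle} and Lemma~\ref{lem:round}(b), the map $H_j(X(H))\to H_j(X(H-p_1))$ is bijective for $j\leq m-2$, and surjective for $j=m-1$. Deleting the vertices of $G$ one at a time, until we reach $G'$ or the graph without vertices, proves both statements. (The complex $X(G)$ is nonempty, as $n>d$.)
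\end{proof}

If only the degeneracy is bounded, a walk may run into vertices of large valency. We prevent this by thinning out the graph before the second round.

\begin{thm}\label{thm:homdeg}
Under the hypotheses of Theorem~\ref{thm:main}(ii), $\widetilde H_j(X(G))=0$ for $j\leq n-3\lambda-\mu-3$.
\end{thm}

\begin{proof}
Put $t=\max\{\lambda,\mu\}$, $\kappa=\sqrt{6tn}$ and $m=n-1-3\lambda-\mu$. The hypothesis gives $n>25t$, and therefore
\[\kappa>12t,\qquad D+\kappa\leq n-1-\kappa.\]
All walks below are barred as in Lemma~\ref{lem:walk}. If a walk satisfies the assumptions of that lemma, then by \eqref{eq:dim} and \eqref{eq:stop}
\begin{equation}\label{eq:end}
h\geq m+r\quad\text{wherever it stops.}
\end{equation}

Take a nonempty induced subgraph with the empty record, delete a vertex of valency at most $D$ in it, and play the first round of a walk there. It suffices to show that all outcomes have $h\geq m$. The theorem then follows from Lemma~\ref{lem:round}(b), by deleting vertices one at a time as before.

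From these outcomes we shall pass to further positions, by deleting fresh vertices and by playing first rounds of new walks. Let $\pi$ be such a position, with graph $H$ and total excess $E$, in which $q\geq1$ rounds have been played. We maintain two conditions:
\begin{enumerate}
\item[(I)] $E\geq(3q+1)\kappa/4$;
\item[(II)] the most recent round was the first round of a walk, with $r=q-1$, for which the assumptions of Lemma~\ref{lem:walk} on $p_1$ and $F_1$ hold.
\end{enumerate}
For the initial outcomes, where $q=1$, condition (II) is clear and (I) follows from \eqref{eq:gain}. We prove that $h(\pi)\geq m+q-1$, by induction on $|V(H)|$.

If the most recent walk stopped in its first round, this is \eqref{eq:end}. By (I) we have $q\leq4E/(3\kappa)\leq E/9$, so if $E\geq9n/8$, then $h(\pi)\geq E\geq n+q$. Assume that neither case occurs.

Call a vertex $x$ of $H$ {\em eligible} if it is fresh and $e(N(x))\leq\kappa/4$. Let $x$ be any fresh vertex. At most $\mu q$ of its neighbors in $H$ are not fresh. Since $e(x)=0$,
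\[\sum_{x'\in N(x)}e(N(x'))=\sum_{y\neq x}e(y)\,|N(y)\cap N(x)|\leq tE.\]
Hence the number of neighbors of $x$ in $H$ which are not eligible is at most
\begin{equation}\label{eq:inel}
\mu q+\frac{4tE}\kappa\leq\frac{16tE}{3\kappa}<\frac{6tn}\kappa=\kappa.
\end{equation}

$\bullet$ {\sc Case 1: some vertex is eligible.} By degeneracy, there is an eligible vertex $z$ with at most $D$ eligible neighbors. By \eqref{eq:inel}, $d_H(z)\leq D+\kappa\leq n-1-\kappa$. The position $\pi-z$ satisfies (I) and (II), so $h(\pi-z)\geq m+q-1$ by induction. From $\pi-z$, play the first round of a new walk, with $p_1=z$ and $r=q$. For this walk
\[F_1\geq E-\kappa/4\geq3q\kappa/4\geq(q+2)\kappa/4,\]
and by \eqref{eq:gain} every outcome has total excess at least $F_1+\kappa\geq(3q+4)\kappa/4$. So the outcomes satisfy (I) and (II) with $q+1$ in place of $q$, and by induction they have $h\geq m+q$. Lemma~\ref{lem:round}(b) gives $h(\pi)\geq m+q-1$.

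$\bullet$ {\sc Case 2: no vertex is eligible.} Continue the most recent walk from its second center $p_2$. This vertex is not fresh, so it has not been deleted, and the record has not changed since it was chosen. Every later center $p_i$, $i\geq3$, is fresh in $\pi$. Thus $d_H(p_i)<\kappa\leq n-1-\kappa$, by \eqref{eq:inel}. All assumptions of Lemma~\ref{lem:walk} are satisfied, and \eqref{eq:end} together with Lemma~\ref{lem:round}(a) gives $h(\pi)\geq m+q-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:girth}]
By Theorems~\ref{thm:hom} and~\ref{thm:homdeg} and the Hurewicz theorem, each lower bound follows once $X(G)$ is known to be simply connected.

In Theorem~\ref{thm:main}(ii) this is given by \eqref{eq:Ma}. In Theorem~\ref{thm:main}(i) we may assume that $d\geq3\lambda+\mu+2$, since otherwise \eqref{eq:main} follows from \eqref{eq:CK}. Then $d\geq3$, and no two vertices have $d-1$ common neighbors. So neither $K_{d+1}$ nor $K_2\times K_{d+1}$ is a component of $G$, and $X(G)$ is simply connected by Theorem~\ref{thm:brooks}. In Theorem~\ref{thm:girth}, the case $d\leq2$ follows from \eqref{eq:CK}. For $d\geq3$ both exceptional graphs contain $4$-cycles, so Theorem~\ref{thm:brooks} applies again.

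For the equality in Theorem~\ref{thm:girth}, let $C_\ell$ be a shortest cycle of $G$. It is induced, and $n\geq d+2\geq4$. By Kozlov's computation, \cite{Ko}, $H^{n-3}(\thom(C_\ell,K_n);\mathbb Z_2)\neq0$ for $\ell\geq5$ and $n\geq4$. As $X(C_\ell)$ is $(n-4)$-connected, this implies $H_{n-3}(X(C_\ell))\neq0$. The surjectivity in Theorem~\ref{thm:hom} now gives $H_{n-3}(X(G))\neq0$.
\end{proof}

It remains to see how many spare colors are necessary. An {\em $\ell$-fold cover} of $K_{d+1}$ is a graph whose vertices are partitioned into $d+1$ independent sets of size $\ell$, the {\em fibers}, so that any two fibers induce a perfect matching.

\begin{prop}\label{prop:cover}
If $G$ is an $\ell$-fold cover of $K_{d+1}$, $d\geq1$, and $n\geq d+2$, then $H_{\ell(n-d-1)}(X(G);\mathbb Z_2)\neq0$. In particular, $\conn X(G)<\ell(n-d-1)$.
\end{prop}

\begin{proof}
Assign to each color $c$ a fiber $\Phi_c$, so that all fibers are used. Let $M_c$ be the matching between $\Phi_c$ and some other fiber. Let $Z$ be the sum of all cells in which, for every $c$, the vertices carrying $c$ consist of exactly one end of each edge of $M_c$. These cells have dimension $n\ell-(d+1)\ell$.

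A facet of such a cell arises by removing a color $c$ from an end of one edge of $M_c$. It lies in exactly two cells of $Z$, obtained by giving $c$ to either end of that edge. So $Z$ is a cycle modulo $2$. It contains the cell in which each color $c$ is carried exactly by $\Phi_c$. This cell is maximal, since fibers are maximal independent sets. Hence $Z$ is not a boundary.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $d\geq\mu+1$. The disjoint union of $K_2\times K_{\mu+2}$ and the star $K_{1,d}$ is $(0,\mu)$-sparse and has maximal valency $d$. By \cite{NS} and \eqref{eq:Ma}, its complex has connectivity $n-\mu-3$ for all $n\geq d+2$. So the bound $n-3\lambda-\mu-3$ is sharp for $\lambda=0$. Complete graphs show that the coefficient $3$ of $\lambda$ cannot be lowered below $1$. We do not know its best value.
\end{rem}

\begin{rem}\label{rem:range}
The following covers are due to Mathon, see \cite[Section 12.5]{BCN}. Let $t$ be even, let $d\equiv1\pmod t$ be a prime, and let $T\leq\mathbb F_d^*$ have order $t$, so that $-1\in T$. The vertices are the orbits of $T$ on $\mathbb F_d^2\sm\{0\}$, and $Tx$ is adjacent to $Ty$ when $\det(x,y)\in T$. This is a $\frac{d-1}t$-fold cover of $K_{d+1}$, whose fibers correspond to the lines through $0$. Vertices in the same fiber have no common neighbors. For linearly independent $x,y$ there are $t^2$ vectors $z$ with $\det(x,z),\det(y,z)\in T$, so vertices in different fibers have exactly $t$ common neighbors. Thus the graph is $(t,t)$-sparse, and Proposition~\ref{prop:cover} gives
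\[\conn X(G)<\frac{n-d-1}{t}\,(d-1).\]
Fix $t$ and $n-d-1<t$, and let $d\to\infty$. Then the bound $n-4t-3$ fails, and \eqref{eq:main} is within a factor $12+o(1)$ of the true connectivity.
\end{rem}

\begin{rem}
For $d\geq3$, Theorem~\ref{thm:girth} does not extend to $n=d+1$. Since free groups are residually finite, $K_{d+1}$ has finite covers of arbitrarily large girth. Coloring such a cover by its fibers gives isolated points of $\thom(G,K_{d+1})$, so this complex is disconnected.
\end{rem}

We close with a family for which \eqref{eq:CK} and \eqref{eq:Ma} give only $n-d-2$.

\begin{cor}
Let $Q_d$ be the graph of the $d$-dimensional cube, $d\geq3$. Then $\conn\thom(Q_d,K_n)=n-5$ for all $n\geq d+25$.
\end{cor}

\begin{proof}
The graph $Q_d$ is $(0,2)$-sparse, so Theorem~\ref{thm:main}(i) gives the lower bound. It has an induced subgraph $Q_3\cong K_2\times K_4$, and $H_{n-4}(X(Q_3))\neq0$ by \cite{NS} and the Hurewicz theorem. By Theorem~\ref{thm:hom}, with $m=n-3$, also $H_{n-4}(X(Q_d))\neq0$.
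\end{proof}

\end{document}
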